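\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,stmaryrd,bm,enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\ph}{\varphi}
\newcommand{\dph}{\partial_{\varphi}}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\nu}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}[2]{\prescript{#1}{}{\mathcal{H}}^{#2}_{\alpha}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\hat}{\widehat}
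\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\begin{document}
\title[The exact range of well-posedness on a wedge with Navier slip]{The exact range of well-posedness of the Stokes equations on a wedge with Navier slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary Stokes system with Navier slip on an infinite plane wedge of angle $\theta$. Bravin, Gnann, Kn\"upfer, Masmoudi, Roodenburg and Sauer proved well-posedness in Sobolev spaces with weight $|x|^{-2\alpha}$, provided that $|\alpha|\theta$ is small and the order of regularity stays below a threshold. For every $\theta\in(0,2\pi)\setminus\{\pi\}$ we determine all weights and orders for which the problem is well posed in these spaces. No smallness is needed, and the estimates remain uniform as $\theta\downarrow0$. The criterion compares the number of free-slip exponents at the tip with the number of no-slip exponents at infinity. If singular terms are admitted at the tip, we obtain regularity of every order in a sharp range of weights. The proof rests on two scalar difference equations for the Mellin transform of the slip velocity.
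\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We ask for which angles, weights and orders of differentiability the Stokes system
\begin{equation}\label{eq:stokes}
\begin{aligned}
-\Delta\vu+\nabla p&=\vf&&\text{in }\Omega,\\
\div\vu&=0&&\text{in }\Omega,\\
\vu\cdot\vn&=0&&\text{on }\partial\Omega',\\
\vu\cdot\bm\tau+\partial_{\vn}(\vu\cdot\bm\tau)&=0&&\text{on }\partial\Omega'
\end{aligned}
\end{equation}
is well posed on the wedge
\[
\Omega:=\{(r\cos\ph,r\sin\ph):r>0,\ 0<\ph<\theta\},\qquad \theta\in(0,2\pi)\setminus\{\pi\}.
\]
Here $\vu$, $p$ and $\vf$ are velocity, pressure and force, and $\vn$, $\bm\tau$ are the outer normal and the tangent on $\partial\Omega':=\partial\Omega\setminus\{0\}$. The last line is the Navier-slip condition. The viscosity and the slip length, which is the same on both sides, have been scaled to one.

\subsection{Motivation}
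System \eqref{eq:stokes} is a model problem for viscous flow near a contact line. Bravin, Gnann, Kn\"upfer, Masmoudi, Roodenburg and Sauer introduced spaces for it that depend on a weight exponent $\alpha\in\RR\setminus\ZZ$ and on the number $M$ of derivatives of $\vf$. By \cite[Theorem 1.4]{BGKMRS}, the problem is well posed, with a constant independent of $\theta$, if for some $\varepsilon\in(0,1)$
\begin{equation}\label{eq:old}
|\alpha|\theta<c(\varepsilon)\qquad\text{and}\qquad \max\{|\alpha|,|M+\alpha+1|\}\le(1-\varepsilon)\tfrac\pi\theta-1 .
\end{equation}
The small constant $c(\varepsilon)$ comes from a coercivity estimate and is not quantified. The second condition bounds $M$ and forces $\theta<2\pi/3$.

We replace \eqref{eq:old} by a necessary and sufficient condition. Its form reflects that Navier slip behaves like free slip as $r\downarrow0$ and like no slip as $r\to\infty$. The spaces of \cite{BGKMRS} measure the regular part of $\vu$ against $r^{M+\alpha+1}$ at the tip and against $r^\alpha$ at infinity. Hence $M+\alpha+1$ has to be compared with the free-slip exponents, and $\alpha$ with the no-slip exponents of Dean and Montagnon \cite{DM} and Moffatt \cite{Mof}. Counting these exponents gives a Fredholm index. Index zero does not by itself give uniqueness, because a flow that is admissible at infinity might happen to be admissible at the tip as well. The main point of the proof is to exclude this, separately for symmetric and antisymmetric flows.

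The method of \cite{BGKMRS} has been developed further for the heat equation with Robin conditions \cite{Heat}, where singular terms at the tip give arbitrarily high regularity for $\alpha\in(-1,0)$, and for Stokes flow with a moving contact point and a small contact angle \cite{GKLMS}. The time-dependent Stokes system on a wedge with Navier conditions is studied in $L^p$ in \cite{KSW}. We know of no earlier enlargement of the range \eqref{eq:old}.

Several of our tools are known. For scaling-invariant boundary conditions we use Kondrat'ev's method \cite{Kon,KMR}. Solonnikov and Frolova \cite{SF1,SF2} solved Robin-type problems for the Laplacian in an angle by reducing them to difference equations in the Mellin variable, and Section \ref{sec:diff} adapts this classical technique. For the use of the Mellin transform in slip flow near a contact line see Hocking \cite{Hoc}. From \cite{BGKMRS} we take the splitting into a polynomial and a regular problem, and the idea of gaining derivatives by treating the friction term as free-slip data.

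\subsection{Weighted Sobolev spaces and main results}
We first recall the spaces of \cite{BGKMRS}. Let $\NN=\{0,1,2,\dots\}$, $\alpha\in\RR\setminus\ZZ$, and
\[
\llbracket\vu\rrbracket_{k,\alpha}^2:=\sum_{j+\ell=k}\int_\Omega r^{-2\alpha-2k}|(r\partial_r)^j\dph^\ell\vu|^2\dd x,\qquad
|u|_\alpha^2:=\int_{\partial\Omega'}r^{-2\alpha}|u|^2\dd s .
\]
The spaces $\HH jk$ and $\mathscr Z^k_\alpha$ are the completions of $C_{\rm c}^\infty(\overline\Omega\setminus\{0\})$ for the norms $\sum_{\ell=j}^k\llbracket\cdot\rrbracket_{\ell,\alpha}$ and $\llbracket\cdot\rrbracket_{0,\alpha-1}+\sum_{\ell=0}^k\llbracket\cdot\rrbracket_{\ell,\alpha}$, respectively. The space $\mathscr H^k_\alpha$ is the completion of the divergence-free fields in $C_{\rm c}^\infty(\overline\Omega\setminus\{0\})$ that are tangent to $\partial\Omega'$, for the norm $\sum_{\ell=1}^k\llbracket\vu\rrbracket_{\ell,\alpha}+|u_r|_\alpha$.

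Let $\PP_{n,k}$ consist of the sums $\sum_{j=0}^nr^ja^{(j)}(\ph)$ with $a^{(j)}\in H^k(0,\theta)$, normed by the coefficients, and let $\PP_{n,k}=\{0\}$ for $n<0$. Fix a smooth cut-off $\zeta(r)$ that equals $1$ for $r\le1$ and $0$ for $r\ge2$. For $M\in\NN$ put
\[
\gamma:=M+\alpha+1,\qquad n:=\lfloor\gamma\rfloor .
\]
With $\nabla^\perp=-\mathbf e_r r^{-1}\dph+\mathbf e_\ph\partial_r$, the spaces for velocity, pressure and force are
\begin{align*}
X^{M+2}_\alpha&:=\{\nabla^\perp(\zeta rP)+\vu_1:\ P\in\PP_{n,M+3},\ P|_{\partial\Omega'}=0,\ \vu_1\in\mathscr H^{M+2}_\alpha\},\\
Y^{M+1}_\alpha&:=\{\zeta q+p_1:\ q\in\PP_{n-1,M+1},\ q^{(0)}=0\text{ if }\alpha>0,\ p_1\in\HH1{M+1}\},\\
Z^{M}_\alpha&:=\{\zeta P_{\vf}+\vf_1:\ P_{\vf}\in\PP_{n-2,M},\ \vf_1\in\mathscr Z^M_\alpha\}.
\end{align*}
Each norm is the sum of the norms of the polynomial and of the regular part. In \cite{BGKMRS} the polynomial velocity $\nabla^\perp(rP)$ is measured in $\PP_{n,M+2}$, which is equivalent, uniformly in $\theta$. We have built in the condition $P|_{\partial\Omega'}=0$, which every solution of \eqref{eq:stokes} satisfies.

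The answer is expressed through the even entire functions
\begin{equation}\label{eq:FD}
\begin{aligned}
F_+(\lambda)&:=\cos\lambda\theta+\cos\theta,&\qquad D_+(\lambda)&:=\frac{\sin\lambda\theta+\lambda\sin\theta}{2\lambda},\\
F_-(\lambda)&:=\frac{\cos\lambda\theta-\cos\theta}{1-\lambda^2},& D_-(\lambda)&:=\frac{\sin\lambda\theta-\lambda\sin\theta}{2\lambda(1-\lambda^2)} .
\end{aligned}
\end{equation}
The zeros of $F_\pm$ are the free-slip exponents and those of $D_\pm$ are the no-slip exponents. The sign is the parity of the stream function about the bisector. No zero lies on the imaginary axis. For $x\ge0$ let $N^F_\pm(x)$ and $N^D_\pm(x)$ count the zeros of $F_\pm$ and $D_\pm$ in $0<\Re\lambda<x$, with multiplicity. We extend these to odd functions of $x\in\RR$. Finally, let
\[
\mu_*:=\min\{|\Re\lambda|:D_+(\lambda)D_-(\lambda)=0\}.
\]

\begin{thm}[Exact range of well-posedness]\label{thm:main}
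Let $\theta\in(0,2\pi)\setminus\{\pi\}$, $\alpha\in\RR\setminus\ZZ$, $M\in\NN$ and $\gamma=M+\alpha+1$. Consider the conditions
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F_+F_-$ has no zero on $\Re\lambda=\gamma$, and $D_+D_-$ has no zero on $\Re\lambda=\alpha$;
\item no integer $j$ with $2\le j<\gamma$ is a zero of $F_+F_-$;
\item $N^F_+(\gamma)=N^D_+(\alpha)$ and $N^F_-(\gamma)=N^D_-(\alpha)$.
\end{enumerate}
Problem \eqref{eq:stokes} has a unique solution $(\vu,p)\in X^{M+2}_\alpha\times Y^{M+1}_\alpha$ for every $\vf\in Z^M_\alpha$ if and only if either \textup{(a)--(c)} hold or
\begin{equation}\label{eq:right}
\theta=\tfrac\pi2,\qquad 1<\gamma<3,\qquad|\alpha|<\mu_* .
\end{equation}
In that case
\begin{equation}\label{eq:est}
\|\vu\|_{X^{M+2}_\alpha}+\|p\|_{Y^{M+1}_\alpha}\le C\|\vf\|_{Z^M_\alpha}.
\end{equation}
For fixed $\alpha$ and $M$, conditions \textup{(a)--(c)} hold for all $\theta$ in an interval $(0,\theta_0]$. The constant $C$ can be chosen independent of $\theta$ on this interval and on every compact set of angles satisfying \textup{(a)--(c)}.
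\end{thm}

For convex wedges the criterion can be made explicit. If $\theta<\pi$, then $\mu_*>\pi/\theta$. If $\theta\le\pi/2$, then for each $m\ge1$ the function $D_+D_-$ has exactly one conjugate pair of zeros with real part in $(m\pi/\theta,(m+1)\pi/\theta)$; see Lemma \ref{lem:cells}. We call this real part $\mu_m$.

\begin{cor}[Convex wedges]\label{cor:convex}
Let $\theta\in(0,\pi)$. Then \eqref{eq:stokes} is well posed in the sense of Theorem \ref{thm:main} exactly in the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\gamma|<\frac\pi\theta-1$ and $|\alpha|<\mu_*$.
\item $\theta<\frac\pi2$, $\alpha\gamma>0$, and for some $m\ge1$
\[
\mu_m<|\alpha|<\mu_{m+1},\qquad \tfrac{m\pi}\theta+1<|\gamma|<\tfrac{(m+1)\pi}\theta-1,
\]
where for $\gamma>0$ none of $\frac\pi\theta,\frac{2\pi}\theta,\dots,\frac{m\pi}\theta$ may be an integer.
\item Condition \eqref{eq:right} holds.
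\item $M=0$, $-2\pi<\alpha\theta<-\pi$ and $\sin\alpha\theta+\alpha\sin\theta>0$.
\end{enumerate}
\end{cor}

The bound on $M$ in case (i) is caused by singular terms at the tip, and it disappears when they are admitted. For $\gamma>0$ let $\Lambda$ be the finite set of numbers $\lambda+j\le\gamma$, where $j\in\NN$ and $\lambda$ is either $2$ or a positive zero of $F_+F_-$. Define $\widetilde X^{M+2}_\alpha$ like $X^{M+2}_\alpha$, but with
\begin{equation}\label{eq:genpol}
P=\sum_{\lambda\in\Lambda}\sum_{\ell=0}^{\#\Lambda}r^\lambda(\log r)^\ell\,W_{\lambda,\ell}(\ph),\qquad W_{\lambda,\ell}\in H^{M+3}(0,\theta)\cap H^1_0(0,\theta).
\end{equation}

\begin{thm}[Regularity of every order]\label{thm:all}
Let $\theta\in(0,2\pi)\setminus\{\pi\}$, $\alpha\in\RR\setminus\ZZ$ and $M\in\NN$. Suppose that $\gamma>0$ is not a zero of $F_+F_-$. Then the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
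\item for every $\vf\in Z^M_\alpha$, exactly one $\vu\in\widetilde X^{M+2}_\alpha$ solves \eqref{eq:stokes} with some pressure;
\item $|\alpha|<\mu_*$.
\end{enumerate}
In that case $\|\vu\|_{\widetilde X^{M+2}_\alpha}\le C_{\alpha,M,\theta}\|\vf\|_{Z^M_\alpha}$. The pressure can be chosen as $\zeta q+p_2$, where $p_2\in Y^{M+1}_\alpha$ and $q$ is a finite sum of terms $r^{\lambda-1}(\log r)^\ell q_{\lambda,\ell}(\ph)$ with $\lambda\in\Lambda$. The same bound holds for $p_2$ and for $q_{\lambda,\ell}\in H^{M+1}(0,\theta)$.
\end{thm}

\begin{rem}\hspace{1em}
\begin{itemize}
\item Theorem \ref{thm:main} contains \cite[Theorem 1.4]{BGKMRS}, including the uniformity in $\theta$, without the assumption $|\alpha|\theta<c(\varepsilon)$. Indeed, for fixed $\alpha,M,\varepsilon$ the second condition in \eqref{eq:old} describes an interval $(0,\theta_1]$ of angles, all of which fall under Corollary \ref{cor:convex}(i).
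\item Case (i) is non-empty for every $\theta<\pi$: for $M=0$ it reads $-\frac\pi\theta<\alpha<\frac\pi\theta-2$. For every acute angle and $M=0$, case (ii) with $\alpha<0$ provides infinitely many further intervals of weights. Case (iv) needs real no-slip exponents, which exist above Moffatt's critical angle of about $146^\circ$.
\item We do not treat $\theta\in\{\pi,2\pi\}$, where $F_\pm$ and $D_\pm$ have common zeros. As in \cite{BGKMRS}, the dependence of $C$ on $\alpha$ is not tracked.
\end{itemize}
\end{rem}

\subsection{Outline}
Section \ref{sec:prelim} rewrites the problem on a strip and collects the tools. In Section \ref{sec:main} we state the results for the regular and the polynomial problem and deduce Theorems \ref{thm:main} and \ref{thm:all}. These results are proved in Sections \ref{sec:strong}--\ref{sec:pol}, and Corollary \ref{cor:convex} is proved in Section \ref{sec:convex}. Appendix \ref{app} identifies the function spaces and recovers the pressure.

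\section{Preliminaries}\label{sec:prelim}
Functions may be complex valued. Constants may depend on $\theta$ unless stated otherwise.

\subsection{The stream function}
Let $t=\log r$ and $S:=\RR\times(0,\theta)$. We write $\dn=\pm\dph$ for the outer normal derivative on $\partial S$, and $\Delta_S:=\dt^2+\dph^2$. For $\beta\in\RR$ put $H^k_\beta:=e^{\beta t}H^k(S)$, $k\ge-1$, and $H^s_\beta(\RR):=e^{\beta t}H^s(\RR)$. We substitute
\[
\vu=\nabla^\perp(rw),\quad\text{that is,}\quad u_r=-\dph w,\quad u_\ph=(\dt+1)w,\qquad\text{and}\qquad\vg=r^2\vf,
\]
where $w=0$ on $\partial S$. By Lemma \ref{lem:spaces}, this identifies $\mathscr H^{M+2}_\alpha$ and $\mathscr Z^M_\alpha$ with
\[
\WW:=\Big\{w\in\bigcap_{m=0}^{M+1}H^{m+2}_{\alpha+m}:\ w|_{\partial S}=0,\ \dn w|_{\partial S}\in H^0_{\alpha-1/2}(\RR)\Big\},\qquad
\GG:=H^0_\alpha\cap\bigcap_{m=0}^MH^m_{\alpha+m+1}.
\]
Since $\Omega$ is simply connected, taking the curl shows that $\vu$ solves \eqref{eq:stokes} with some pressure if and only if
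\begin{subequations}\label{eq:strip}
\begin{alignat}{2}
Lw&=\CC\vg&\quad&\text{in }S,\\
w=0,\qquad\dn^2w+e^t\dn w&=0&&\text{on }\partial S,\label{eq:bc}
\end{alignat}
\end{subequations}
where
\[
L:=\big((\dt-1)^2+\dph^2\big)\big((\dt+1)^2+\dph^2\big)=\Delta_S^2-2\dt^2+2\dph^2+1,\qquad \CC\vg:=\dph g_r-(\dt-1)g_\ph .
\]
Two observations are used throughout. First, \eqref{eq:bc} is preserved under multiplication by functions of $t$. Second, $L$ and \eqref{eq:bc} are invariant under $\ph\mapsto\theta-\ph$. We say that $w$ has parity $\sigma\in\{+,-\}$ if $w(t,\theta-\ph)=\sigma w(t,\ph)$, and we mark subspaces of such functions by a superscript $\sigma$.

\subsection{The Mellin transform and the exponents}
Let $\hat w(\lambda):=\int e^{-\lambda t}w\dd t$ and $\xi:=\Im\lambda$. Then $\hat{e^tw}(\lambda)=\hat w(\lambda-1)$, and $L$ becomes
\[
L(\lambda)=\dph^4+2(\lambda^2+1)\dph^2+(\lambda^2-1)^2 .
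\]
The transform maps $H^s_\beta(\RR)$ onto $(1+|\xi|)^{-s}L^2$ on the line $\Re\lambda=\beta$. By the Paley--Wiener theorem, the intersection of two such spaces corresponds to the functions that are holomorphic between the two lines and have bounded weighted $L^2$-norms on the intermediate lines, with $s$ interpolated linearly.

With $h=\theta/2$ and $y=\ph-h$ define
\begin{align*}
E_+(\lambda,\ph)&:=\frac{\cos((\lambda-1)y)\cos((\lambda+1)h)-\cos((\lambda+1)y)\cos((\lambda-1)h)}{2\lambda},\\
E_-(\lambda,\ph)&:=\frac{\sin((\lambda+1)y)\sin((\lambda-1)h)-\sin((\lambda-1)y)\sin((\lambda+1)h)}{2\lambda(1-\lambda^2)} .
\end{align*}
These functions are entire in $\lambda$, and differentiation in $\ph$ gives
\begin{equation}\label{eq:E}
L(\lambda)E_\sigma=0,\qquad E_\sigma(\lambda,\theta)=0,\qquad E'_\sigma(\lambda,\theta)=D_\sigma(\lambda),\qquad E''_\sigma(\lambda,\theta)=F_\sigma(\lambda).
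\end{equation}

\begin{lem}\label{lem:E}
The zeros of $F_\sigma$ are real and simple, and none of them is a zero of $D_\sigma$. For every $\lambda$, the function $E_\sigma(\lambda,\cdot)$ spans the solutions of $L(\lambda)W=0$, $W(\theta)=0$ of parity $\sigma$.
\end{lem}
\begin{proof}
The zeros are real and simple because $|\cos\theta|<1$. At a common zero, $\cos^2\lambda\theta+\sin^2\lambda\theta=1$ gives $\lambda^2=1$. But $D_+(1)=\sin\theta\ne0$ and $F_-(1)=\frac\theta2\sin\theta\ne0$. In particular $E_\sigma(\lambda,\cdot)\neq0$. The solutions of $L(\lambda)W=0$ of parity $\sigma$ form a plane, which contains $\cos((\lambda\pm1)y)$ or $\sin((\lambda\pm1)y)$, respectively. As $\sin2h\neq0$, these two functions do not both vanish at $y=h$. So $W(\theta)=0$ defines a line.
\end{proof}

The quotient $a_\sigma:=F_\sigma/D_\sigma$ is the symbol that maps slip velocity to shear stress. It is even, and in every vertical strip
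\begin{equation}\label{eq:asym}
a_\sigma(\lambda)=\mp2i\lambda\big(1+O(e^{-\theta|\xi|/2})\big)\qquad\text{as }\xi\to\pm\infty .
\end{equation}
Put $\kappa_\sigma:=N^D_\sigma-N^F_\sigma$. If $F_\sigma D_\sigma$ has no zero on $\Re\lambda=\beta$, then
\begin{equation}\label{eq:wind}
\frac1{2\pi}\Big[\arg a_\sigma(\beta+i\xi)\Big]_{\xi=-\infty}^{\infty}=-\kappa_\sigma(\beta).
\end{equation}
This follows from the argument principle in $|\Re\lambda|<|\beta|$, since the left-hand side is odd in $\beta$.

To locate zeros and poles, let $(\vartheta,\tau):=(\theta,\sigma)$ if $\theta<\pi$ and $(\vartheta,\tau):=(\theta-\pi,-\sigma)$ if $\theta>\pi$. With $s:=\sin\vartheta/\theta>0$ and $z=\lambda\theta$,
\begin{equation}\label{eq:az}
a_\sigma=\frac{2z}\theta\,\frac{\cos z+\tau\cos\vartheta}{\sin z+\tau sz}.
\end{equation}
The strips $|\Re z-m\pi|<\pi$, where $m\in\ZZ$ and $(-1)^m=-\tau$, will be called the \emph{cells} of parity $\sigma$.

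\begin{lem}\label{lem:cells}
\begin{enumerate}[label=\textup{(\roman*)}]
\item On the boundary lines of the cells, $F_\sigma D_\sigma\neq0$ and $\kappa_\sigma=0$.
\item A zero of $F_\sigma$ and a zero of $D_\sigma$ in the same cell never differ by an integer.
\item Let $\theta<\pi$. The cell $m=0$ contains no zero of $F_-D_-$. In the cell $m\ge1$ the zeros of $F_\sigma$ are $\frac{m\pi}\theta\pm1$, and $D_\sigma$ has two zeros, with real parts in $(\frac{m\pi}\theta,\frac{(m+1)\pi}\theta)$. Either they form a non-real conjugate pair, or $\theta>\frac\pi2$ and both lie in $(\frac{m\pi}\theta,\frac{m\pi}\theta+1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $z=k\pi+i\eta$ with $(-1)^k=\tau$, formula \eqref{eq:az} gives
\[
a_\sigma=\frac2\theta\,\frac{\cosh\eta+\cos\vartheta}{s+iz^{-1}\sinh\eta},\qquad \Re\big(iz^{-1}\sinh\eta\big)=\frac{\eta\sinh\eta}{|z|^2}\ge0 .
\]
So $a_\sigma$ is finite with positive real part on this line, and \eqref{eq:wind} applies.

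(ii), (iii) Write $z=m\pi+y$ with $|\Re y|<\pi$. Zeros of $F_\sigma$ satisfy $y=\pm\vartheta$, and zeros of $D_\sigma$ satisfy
\begin{equation}\label{eq:y}
\sin y=s(m\pi+y).
\end{equation}
If $\theta>\pi$ and $y$ is real, then $|y\mp\vartheta|<\pi+\vartheta=\theta$. The corresponding values of $\lambda$ thus differ by less than $1$, and they are distinct by Lemma \ref{lem:E}. This proves (ii) for $\theta>\pi$.

Let $\theta<\pi$. By (i), each cell contains as many zeros of $D_\sigma$ as of $F_\sigma$, namely none for $m=0$ and two for $m\ge1$. For $m\ge1$ the real part of \eqref{eq:y} gives $\sin\Re y>0$, so $0<\Re y<\pi$. If $y$ is real, then $\sin y/y>s=\sin\theta/\theta$, whence $y<\theta$. Moreover, $s\pi<1$ in this case, whence $\theta>\pi/2$. This proves (iii), which implies (ii) by evenness.
\end{proof}

\subsection{The scaling-invariant problems}
Let $\rho:=\theta^{-1}+|\xi|$, let $\|\cdot\|$ be the norm of $L^2(0,\theta)$, and let $|W|_\partial:=|W(0)|+|W(\theta)|$. Define
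\[
\|W\|_{k,\rho}:=\sum_{\ell=0}^k\rho^{k-\ell}\|W^{(\ell)}\|,\qquad \|G\|_{-1,\rho}:=\inf\{\|G_1\|+\rho^{-1}\|G_0\|:G=G_1'+G_0\}.
\]
For fixed $\theta$, the norm of $H^k_\beta$ is equivalent to the $L^2$-norm of $\|\hat w\|_{k,\rho}$ on $\Re\lambda=\beta$. With absolute constants,
\begin{equation}\label{eq:trace}
\rho^{1/2}|W|_\partial\le C\|W\|_{1,\rho},\qquad\text{and}\qquad\rho^{1/2}|W'|_\partial\le C\big(|\xi|\|W'\|+\|W''\|\big)\ \text{ if }|W|_\partial=0 .
\end{equation}
The first is the trace inequality. The second follows from it and Poincar\'e's inequality, as $W'$ has mean zero.

\begin{lem}\label{lem:ode}
For $B>0$ there are $C$ and $\rho_0$, independent of $\theta$, such that for $|\Re\lambda|\le B$ and $W\in H^3(0,\theta)\cap H^1_0(0,\theta)$
\[
\|W\|_{3,\rho}\le C\big(\|L(\lambda)W\|_{-1,\rho}+\rho^{1/2}|W''|_\partial+\mathbf 1_{\rho<\rho_0}\|W\|_{H^2}\big).
\]
\end{lem}
\begin{proof}
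Let $L_0:=(\dph^2-\xi^2)^2$ and $\omega:=W''-\xi^2W$. Take a piecewise linear $\omega_0$ with the boundary values of $\omega$, supported within distance $1/(2\rho)$ of the end points, so that $\|\omega_0\|_{1,\rho}\le C\rho^{1/2}|W''|_\partial$. On $H_0^1$ we have $\|V'\|^2+\xi^2\|V\|^2\ge c\|V\|_{1,\rho}^2$. Testing $\omega''-\xi^2\omega=L_0W$ with $\omega-\omega_0$ therefore gives
\[
\|\omega\|_{1,\rho}\le C\big(\|L_0W\|_{-1,\rho}+\rho^{1/2}|W''|_\partial\big).
\]
Testing $W''-\xi^2W=\omega$ with $W$, and using this equation for $W''$ and $W'''$, gives $\|W\|_{3,\rho}\le C\|\omega\|_{1,\rho}$. Finally, $L(\lambda)-L_0=O(\rho)\dph^2+O(\rho^3)$, so that
\[
\|(L(\lambda)-L_0)W\|_{-1,\rho}\le C\|W\|_{2,\rho}\le C\rho^{-1}\|W\|_{3,\rho}.
\]
This term is absorbed if $\rho$ is large, and is bounded by $C\|W\|_{H^2}$ otherwise.
\end{proof}

The next lemma is an instance of Kondrat'ev's theory \cite{Kon,KMR}. In it, $w$ and $G$ have parity $\sigma$, and $w|_{\partial S}=0$.

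\begin{lem}\label{lem:model}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $F_\sigma(\beta)\neq0$, the problem $Lw=G$, $\dph^2w(\cdot,\theta)=b$ has a unique solution $w\in H^3_\beta$ for all $(G,b)\in H^{-1}_\beta\times H^{1/2}_\beta(\RR)$. If the data belong to these spaces for two such values of $\beta$, the two solutions differ by a linear combination of the functions $e^{\lambda t}E_\sigma(\lambda,\ph)$, where $\lambda$ runs through the zeros of $F_\sigma$ between them.
\item If $D_\sigma\neq0$ on $\Re\lambda=\beta$, the problem $Lw=G$, $\dph w(\cdot,\theta)=v$ has a unique solution $w\in H^3_\beta$ for all $(G,v)\in H^{-1}_\beta\times H^{3/2}_\beta(\RR)$. If moreover $D_\sigma\ne0$ for $\alpha\le\Re\lambda\le\beta$, $G\in H^{-1}_\alpha$ and $v\in H^{1/2}_\alpha(\RR)$, then $w\in H^2_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:E} and the Fredholm alternative, the transformed problems are uniquely solvable off the zeros of $F_\sigma$ and $D_\sigma$, respectively, and their solution operators are holomorphic there. Near a zero of $F_\sigma$ the solution of the first problem is $W_D+(\hat b-W_D''(\theta))E_\sigma/F_\sigma$, where $W_D$ solves the second with $\hat v=0$. So the pole is simple, and the residue is a multiple of $E_\sigma$.

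For large $|\xi|$ in a vertical strip, Lemma \ref{lem:ode} gives for the first problem
\[
\|W\|_{3,\rho}\le C\big(\|\hat G\|_{-1,\rho}+\rho^{1/2}|\hat b|\big).
\]
If $W$ solves the second problem, and $W_F$ solves the first with $\hat b=0$, then $W''(\theta)=a_\sigma\,(\hat v-W_F'(\theta))$ by \eqref{eq:E}. By \eqref{eq:asym} and \eqref{eq:trace} it follows that
\[
\rho\|W\|_{2,\rho}\le\|W\|_{3,\rho}\le C\big(\|\hat G\|_{-1,\rho}+\rho^{3/2}|\hat v|\big).
\]
Both estimates persist on compact sets without poles. The assertions now follow from Plancherel's theorem and the residue theorem.
\end{proof}

\subsection{Green's formula and an estimate for large friction}
If $\chi\in H^3(S)$ satisfies \eqref{eq:bc}, then $\Delta_S\chi=-e^t\dn\chi$ on $\partial S$. Hence, for $\psi\in H^2(S)\cap H^1_0(S)$,
\begin{equation}\label{eq:green}
\langle\Delta_S^2\chi,\psi\rangle=\int_S\Delta_S\chi\,\Delta_S\psi+\int_{\partial S}e^t\,\dn\chi\,\dn\psi .
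\end{equation}

\begin{lem}\label{lem:H3}
Let $w\in H^2_\beta$ be in $H^3$ on bounded subsets of $S$ and satisfy \eqref{eq:bc}. If $Lw\in H^{-1}_\beta$, then $w\in H^3_\beta$.
\end{lem}
\begin{proof}
Let $\chi\in H^3(S)$ be real, have bounded support and satisfy \eqref{eq:bc}. Put $\omega=\Delta_S\chi$. In \eqref{eq:green} take
\[
\psi=\chi+\delta^{-2}\big(2\chi-\chi(\cdot+\delta,\cdot)-\chi(\cdot-\delta,\cdot)\big),\qquad0<\delta\le1 .
\]
By the Cauchy--Schwarz inequality the boundary term is at least
\[
\big(1-\delta^{-2}(2\cosh\tfrac\delta2-2)\big)\int_{\partial S}e^t(\dn\chi)^2\ge0 .
\]
Also $\|\psi\|_{H^1}\le C\|\chi\|_{H^3}\le C\|\omega\|_{H^1}$. Letting $\delta\downarrow0$, we find
\[
\|\omega\|_{L^2}^2+\|\dt\omega\|_{L^2}^2\le C\|\Delta_S\omega\|_{H^{-1}}\|\omega\|_{H^1}.
\]
Ne\v cas' inequality $\|f\|_{L^2}\le C(\|f\|_{H^{-1}}+\|\nabla f\|_{H^{-1}})$ \cite{Nec} carries over from bounded Lipschitz domains to $S$ by a partition of unity. For $f=\dph\omega$ it gives
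\[
\|\dph\omega\|_{L^2}\le C\big(\|\omega\|_{L^2}+\|\dt\omega\|_{L^2}+\|\Delta_S\omega\|_{H^{-1}}\big).
\]
Altogether $\|\chi\|_{H^3}\le C\|\Delta_S^2\chi\|_{H^{-1}}$, with $C$ independent of the support. Apply this to the real and imaginary parts of $\chi=\eta(t/N)e^{-\beta t}w$, where $\eta\in C_{\rm c}^\infty(\RR)$ equals $1$ near $0$. The right-hand side stays bounded as $N\to\infty$, because $e^{-\beta t}Le^{\beta t}-\Delta_S^2$ and the commutators with the cut-off have order three.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{The regular problem}
In the next two statements $\gamma$ and $\alpha$ are independent real numbers. Let $H^k_{\gamma,\alpha}$ consist of all $w$ with $\zeta w\in H^k_\gamma$ and $(1-\zeta)w\in H^k_\alpha$. For $\gamma\ge\alpha$ this is $H^k_\gamma\cap H^k_\alpha$. We consider the bounded operator
\[
A_{\gamma,\alpha}:\ \DD_{\gamma,\alpha}:=\{w\in H^3_{\gamma,\alpha}:w\text{ satisfies \eqref{eq:bc}}\}\longrightarrow H^{-1}_{\gamma,\alpha},\qquad w\mapsto Lw,
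\]
and its parts $A^\pm_{\gamma,\alpha}$. The following theorem is the core of the paper.

\begin{thm}\label{thm:op}
Let $\gamma,\alpha\in\RR$, $F_\sigma(\gamma)\ne0$ and $D_\sigma\neq0$ on $\Re\lambda=\alpha$. Then $A^\sigma_{\gamma,\alpha}$ is a Fredholm operator with
\[
\ind A^\sigma_{\gamma,\alpha}=N^D_\sigma(\alpha)-N^F_\sigma(\gamma).
\]
If the index is zero, then $A^\sigma_{\gamma,\alpha}$ is an isomorphism.
\end{thm}

We also need to know the effect of changing the exponent at the tip.

\begin{prop}\label{prop:tip}
Let $\gamma_1<\gamma_2$ not be zeros of $F_\sigma$, and let $\alpha\in\RR$. The map
\[
\DD^\sigma_{\gamma_1,\alpha}/\DD^\sigma_{\gamma_2,\alpha}\longrightarrow H^{-1,\sigma}_{\gamma_1,\alpha}/H^{-1,\sigma}_{\gamma_2,\alpha}
\]
induced by $L$ is onto, and its kernel has dimension $N^F_\sigma(\gamma_2)-N^F_\sigma(\gamma_1)$.
\end{prop}

Both results are proved in Section \ref{sec:strong}. For the rest of this section $\gamma=M+\alpha+1$ again. The link with the space $\WW$ is proved in Section \ref{sec:reg}.

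\begin{prop}\label{prop:reg}
Let $\vg\in\GG$. A solution $w$ of \eqref{eq:strip} lies in $\WW$ if and only if it lies in $\DD_{\gamma,\alpha}$. There are $C,\theta_0>0$, depending only on $\alpha$ and $M$, such that then
\[
\|w\|_{\WW}\le C\big(\|\vg\|_{\GG}+\mathbf 1_{\theta>\theta_0}\|w\|_{H^2_{\gamma,\alpha}}\big).
\]
\end{prop}

\subsection{The polynomial problem}
A force $\vf\in Z^M_\alpha$ corresponds to $\vg=\zeta P_{\vg}+\vg_1$ with $P_{\vg}=\sum_{j=2}^ne^{jt}\vg^{(j)}(\ph)$ and $\vg_1\in\GG$. A velocity in $X^{M+2}_\alpha$ or $\widetilde X^{M+2}_\alpha$ corresponds to $w=\zeta P+w_1$ with $w_1\in\WW$. Let $P_\lambda$ collect the terms of $P$ with exponent $\lambda$. We call $P$ a \emph{formal solution} if, for all $\lambda\le\gamma$,
\begin{equation}\label{eq:rec}
LP_\lambda=\CC(e^{\lambda t}\vg^{(\lambda)})\ \text{ in }S,\qquad P_\lambda=0,\quad\dn^2P_\lambda=-e^t\dn P_{\lambda-1}\ \text{ on }\partial S .
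\end{equation}
Terms that do not occur are read as zero. The following proposition is proved in Section \ref{sec:pol}.

\begin{prop}\label{prop:pol}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\zeta P+w_1$ with $w_1\in\WW$ solves \eqref{eq:strip}, then $P$ is a formal solution.
\item For every formal solution $P$ there are $R$ and $\vg_2$, with $\zeta R\in\WW$ and $\vg_2\in\GG$, such that $\zeta(P+R)$ satisfies \eqref{eq:bc} and $L(\zeta(P+R))=\CC(\zeta P_{\vg}+\vg_2)$.
\item If no integer in $[0,\gamma]$ is a zero of $F_+F_-$, there is exactly one formal solution in $\PP_{n,M+3}$, and one can achieve
\[
\|P\|_{\PP_{n,M+3}}+\|\zeta R\|_{\WW}+\|\vg_2\|_{\GG}\le C\|P_{\vg}\|_{\PP_{n,M}} .
\]
The constant is uniform for small $\theta$ and on compact sets of such angles.
\item If $\gamma>0$, there is a formal solution of the form \eqref{eq:genpol}. For $P_{\vg}=0$ and each zero $\lambda\in(0,\gamma)$ of $F_\sigma$, there is one whose lowest term is $e^{\lambda t}E_\sigma(\lambda,\ph)$. If $\theta=\pi/2$ and $\gamma<3$, all of these can be chosen in $\PP_{n,M+3}$.
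\end{enumerate}
\end{prop}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:all}}
Lemma \ref{lem:pressure} provides all assertions on the pressure, so it suffices to study \eqref{eq:strip}. For fixed $\theta$, unique solvability for all data implies the corresponding estimate by the closed graph theorem. The next lemma therefore shows that (a) is necessary in both theorems.

\begin{lem}\label{lem:res}
If \textup{(a)} fails, there are solutions $w_N\in\WW$ of \eqref{eq:strip} with data $\vg_N\in\GG$ such that $\|\vg_N\|_\GG\to0$ and $\|w_N\|_\WW\to\infty$.
\end{lem}
\begin{proof}
Fix $0\ne\eta\in C_{\rm c}^\infty((1,2))$. If $F_\sigma(\gamma)=0$, let $E=E_\sigma(\gamma,\cdot)$ and choose a smooth $V$ with $V=V'=0$ and $V''=-\dn E$ at $0$ and $\theta$. Put
\[
w_N=\eta(-t/N)\big(e^{\gamma t}E+e^{(\gamma+1)t}V\big).
\]
If $D_\sigma(\mu)=0$ with $\Re\mu=\alpha$, let $E=E_\sigma(\mu,\cdot)$ and choose $V$ with $V=V''=0$ and $\dn V=-E''$ at the end points. Put
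\[
w_N=\eta(t/N)\big(e^{\mu t}E+e^{(\mu-1)t}V\big).
\]
In both cases \eqref{eq:bc} holds, and $\|w_N\|_\WW\ge c\sqrt N$ for large $N$. We have $Lw_N=\CC\vg_N$ with $\vg_N=(\int_0^\ph Lw_N,0)$. In the norm of $\GG$, the terms containing $V$ are exponentially small. The other terms contain a derivative of the cut-off and are $O(N^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We claim that the solutions in $\widetilde X^{M+2}_\alpha$ correspond exactly to the solutions $w\in\DD_{0,\alpha}$ of $Lw=\CC\vg$. Note that $\CC\vg\in H^{-1}_{0,\alpha}$.

If $w=\zeta P+w_1$ is a solution, then $w-\zeta(P+R)\in\DD_{\gamma,\alpha}$ by Propositions \ref{prop:pol}(i), (ii) and \ref{prop:reg}. All exponents in $P$ are positive, so $w\in\DD_{0,\alpha}$.

Conversely, let $w\in\DD_{0,\alpha}$ be a solution and let $P$ be a formal solution from Proposition \ref{prop:pol}(iv). Then $w-\zeta(P+R)$ lies in the kernel of the map in Proposition \ref{prop:tip}, taken with $(\gamma_1,\gamma_2)=(0,\gamma)$ and both parities. This kernel has dimension $N^F_+(\gamma)+N^F_-(\gamma)$. The homogeneous formal solutions from (iv), localised by (ii), give that many elements of it. Their lowest terms show that they are independent, so they form a basis. After adding a combination of them to $P$ and $R$, we therefore have $w-\zeta(P+R)\in\DD_{\gamma,\alpha}$. This function lies in $\WW$ by Proposition \ref{prop:reg}, which proves the claim.

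If $|\alpha|<\mu_*$, then $A_{0,\alpha}$ is an isomorphism by Theorem \ref{thm:op}, and (i) follows. Suppose that (i) holds. By Lemma \ref{lem:res}, $D_+D_-$ has no zero on $\Re\lambda=\alpha$, so $A_{0,\alpha}$ is Fredholm. It is injective, and its range contains every $G\in C_{\rm c}^\infty(S)$, since $G=\CC(\int_0^\ph G,0)$. So it is bijective. Hence $N^D_\pm(\alpha)=0$, which gives $|\alpha|<\mu_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (a) is necessary and is implied by \eqref{eq:right}, so we assume it. Observe that $0$ is never a zero of $F_+F_-$, and that $1$ is a zero only of $F_+$ and only if $\cos\theta=0$. If $\cos\theta=0$, the positive integer zeros of $F_-$ are $3,5,7,\dots$, and those of $F_+$ are $1,3,5,\dots$.

\emph{Step 1: Necessity of} (b). If (b) fails, the observation provides $\sigma$ and $2\le j<\gamma$ such that $j$ is the smallest zero of $F_\sigma$ in $\NN$. Let $E=E_\sigma(j,\cdot)$ and $P_{\vg}=e^{jt}(\int_0^\ph E,0)$. Suppose that there is a formal solution in $\PP_{n,M+3}$, and let $\sum_i e^{it}W_i$ be its part of parity $\sigma$, where $i$ runs through $0,\dots,n$. By \eqref{eq:rec} and Lemma \ref{lem:E}, $W_0=\dots=W_{j-1}=0$. Thus $L(j)W_j=E$, with $W_j=W_j''=0$ at the end points. Testing with $E$ gives $\int E^2=0$, which is false. By Proposition \ref{prop:pol}(i) the problem has no solution. From now on we also assume (b), which is implied by \eqref{eq:right} as well.

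\emph{Step 2: Necessity of} (c). Suppose that the problem is well posed and that $F_\sigma$ has no integer zero in $[0,\gamma]$. Then $A^\sigma_{\gamma,\alpha}$ is injective by Proposition \ref{prop:reg}. For $G\in C^\infty_{\rm c}(S)$ of parity $\sigma$, solve the problem with $\vg=(\int_0^\ph G,0)$. By \eqref{eq:rec}, the part of parity $\sigma$ of the solution has no polynomial term, so it lies in $\DD^\sigma_{\gamma,\alpha}$. Hence the Fredholm operator $A^\sigma_{\gamma,\alpha}$ is bijective, and $N^F_\sigma(\gamma)=N^D_\sigma(\alpha)$.

\emph{Step 3: Sufficiency.} Suppose that (c) holds and that $F_+F_-$ has no integer zero in $[0,\gamma]$. By Theorem \ref{thm:op} and Propositions \ref{prop:reg} and \ref{prop:pol}, the unique solution is
\begin{equation}\label{eq:sol}
w=\zeta(P+R)+A_{\gamma,\alpha}^{-1}\,\CC(\vg_1-\vg_2).
\end{equation}

\emph{Step 4: The remaining angles.} Steps 2 and 3 settle all cases except $\cos\theta=0$, $1<\gamma<3$.

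For $\theta=\pi/2$, Proposition \ref{prop:pol}(iv) and the proof of Theorem \ref{thm:all} show that every solution in $\widetilde X^{M+2}_\alpha$ lies in $X^{M+2}_\alpha$. The converse holds because $P_0=0$ by \eqref{eq:rec}. So the problem is well posed if and only if $|\alpha|<\mu_*$. Condition (c) fails here, since $N^F_+(\gamma)=1$ while $N^D_+$ takes only even values by Lemma \ref{lem:cells}(iii).

For $\theta=3\pi/2$ the positive zeros of $F_-$ are $\frac13,\frac53,\frac73,\dots$. The zeros of $D_-$ satisfy $\sin z=-sz$, so that $\sin\Re z<0$ if $\Re z>0$. Thus none has real part in $(0,\frac23]\cup[\frac43,2]$. Moreover, $N^D_-(\frac43)=N^F_-(\frac43)=1$ by Lemma \ref{lem:cells}(i). If $\gamma<\frac53$, then $\alpha<\frac23$ and $N^D_-(\alpha)\le0<N^F_-(\gamma)$. If $\gamma>\frac53$, then $\alpha<2$ and $N^D_-(\alpha)\le1<N^F_-(\gamma)$. So (c) fails, and Step 2 with $\sigma=-$ shows that the problem is not well posed.

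\emph{Step 5: The constant.} By Step 4, conditions (a)--(c) always put us in the situation of Step 3. They hold for small $\theta$ by Lemma \ref{lem:cells}(iii). For such angles, \eqref{eq:sol}, Propositions \ref{prop:reg} and \ref{prop:pol}(iii) and Appendix \ref{app} give \eqref{eq:est} with a constant independent of $\theta$.

On a compact set of angles satisfying (a)--(c) we need in addition a uniform bound for $A_{\gamma,\alpha}^{-1}$. In the variables $(t+\log\theta,\ph/\theta)$, neither the strip nor the conditions \eqref{eq:bc} depend on $\theta$. So the operators $A_{\gamma,\alpha}$ become a norm-continuous family of isomorphisms between two fixed spaces, and their inverses are bounded on the compact set.
\end{proof}

\section{Construction of a strong solution}\label{sec:strong}
We prove Theorem \ref{thm:op} in three steps: we solve a difference equation on one line, compute the index for two exponents, and prove uniqueness. The parity $\sigma$ is fixed and omitted from the notation.

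\subsection{The difference equation}\label{sec:diff}
Suppose that $FD$ has no zero on $\Re\lambda=\beta$, and let $\kappa:=\kappa(\beta)$. Define
\[
T:\ \mathcal V:=H^{3/2}_\beta(\RR)\cap H^{1/2}_{\beta-1}(\RR)\to H^{1/2}_\beta(\RR),\qquad\hat{Tv}(\lambda):=a(\lambda)\hat v(\lambda)+\hat v(\lambda-1).
\]
Let $\Sigma$ be the strip $\beta-1\le\Re\lambda\le\beta$.

\begin{lem}\label{lem:K}
There is a function $K$ such that $(\lambda-\beta+\frac12)^{-\kappa}K(\lambda)$ is holomorphic and without zeros near $\Sigma$, and
\[
K(\lambda-1)=a(\lambda)K(\lambda)\quad\text{for }\Re\lambda=\beta,\qquad|K(\lambda)|\asymp|\xi|^{-\Re\lambda-1/2}\quad\text{for }\lambda\in\Sigma,\ |\xi|\ge1 .
\]
\end{lem}
\begin{proof}
In this proof let $z=\lambda-\beta$. Choose $c_1,c_2>1$ with $c_2-c_1=\kappa+\beta$, and put
\[
K_1(\lambda):=\frac{(z+\frac12)^\kappa\,2^{-z}}{\Gamma(z+1)\cos(\pi z/2)}\,\frac{\Gamma(c_1-z)}{\Gamma(c_2-z)} .
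\]
The product $\Gamma(z+1)\cos(\pi z/2)$ has neither zeros nor poles in $-2<\Re z<1$. By Stirling's formula, $K_1$ therefore has all required properties except the functional equation. Instead,
\[
a_1(\lambda):=\frac{K_1(\lambda-1)}{K_1(\lambda)}=\Big(\frac{z-\frac12}{z+\frac12}\Big)^\kappa\,2z\cot\frac{\pi z}2\ \frac{c_1-z}{c_2-z}.
\]
On $\Re z=0$ the factor $2z\cot(\pi z/2)$ is positive, so the argument of $a_1$ changes by $-2\pi\kappa$ along this line. As $\xi\to\pm\infty$,
\[
a_1(\lambda)=\mp2iz\big(1+(c_2-c_1-\kappa)z^{-1}+O(\xi^{-2})\big)=\mp2i\lambda\big(1+O(\xi^{-2})\big).
\]
By \eqref{eq:asym} and \eqref{eq:wind}, $a/a_1$ has a holomorphic logarithm $\ell$ in a strip $|\Re z|<3\delta$, with $\ell=O(\xi^{-2})$ at both ends. For $|b-\beta|\le2\delta$ define
\[
J(\lambda):=\frac1{2i}\int_{b-i\infty}^{b+i\infty}\ell(\mu)\cot\pi(\lambda-\mu)\dd\mu,\qquad b-1<\Re\lambda<b .
\]
By Cauchy's theorem these definitions agree where they overlap. They give a bounded holomorphic function on a neighbourhood of $\Sigma$. For $\Re\lambda=\beta$, compute $J(\lambda)$ with $b=\beta+\delta$ and $J(\lambda-1)$ with $b=\beta-\delta$. The residue at $\mu=\lambda$ gives $J(\lambda-1)-J(\lambda)=\ell(\lambda)$. So $K:=K_1e^J$ is as required.
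\end{proof}

\begin{prop}\label{prop:T}
If $\kappa\le0$, then $T$ is injective and its range has codimension $-\kappa$. If $\kappa>0$, then $T$ is onto and its kernel consists of the functions with
\begin{equation}\label{eq:ker}
\hat v(\lambda)=K_*(\lambda)\,Q(e^{2\pi i\lambda}),\qquad Q\text{ a polynomial of degree less than }\kappa .
\end{equation}
Here $K_*$ is a fixed function that is holomorphic and without zeros near $\Sigma$.
\end{prop}
\begin{proof}
Let $\mathcal U:=H^{1-\beta}_\beta(\RR)\cap H^{1-\beta}_{\beta-1}(\RR)$ and substitute $\hat v=K\hat u$. By Lemma \ref{lem:K} and the Paley--Wiener theorem, this has the following effect. For $\kappa\ge0$ it maps $\mathcal U$ bijectively onto the subspace of $\mathcal V$ in which $\hat v$ vanishes to order $\kappa$ at $\beta-\frac12$. For $\kappa<0$ it maps the subspace of $\mathcal U$ in which $\hat u$ vanishes there to order $-\kappa$ bijectively onto $\mathcal V$. These subspaces have codimension $|\kappa|$. Moreover,
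\[
\hat{Tv}(\lambda)=K(\lambda-1)\big(\hat u(\lambda)+\hat u(\lambda-1)\big).
\]
The bracket is the transform of $(1+e^t)u$. Multiplication by $1+e^t$ is an isomorphism $\mathcal U\to H^{1-\beta}_\beta(\RR)$, because $1/(1+e^t)$ and $e^t/(1+e^t)$ are bounded together with all derivatives. The multiplier $K(\lambda-1)$ is an isomorphism $H^{1-\beta}_\beta(\RR)\to H^{1/2}_\beta(\RR)$.

This proves the case $\kappa\le0$. For $\kappa>0$ it shows that $T$ is onto with a kernel of dimension $\kappa$. Put
\[
K_*(\lambda):=K(\lambda)\,e^{-i\pi(\kappa-1)\lambda}\,\big(\cos\pi(\lambda-\beta)\big)^{-\kappa}.
\]
This function has neither zeros nor poles in $\Sigma$, and $K_*(\lambda-1)=-a(\lambda)K_*(\lambda)$. The functions \eqref{eq:ker} decay exponentially in $\Sigma$. They therefore lie in the kernel, and they fill it by dimension.
\end{proof}

\subsection{The index}
\begin{lem}\label{lem:line}
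If $FD$ has no zero on $\Re\lambda=\beta$, then $A_{\beta,\beta}$ is Fredholm with index $\kappa(\beta)$. The map $w\mapsto\dph w(\cdot,\theta)$ is a bijection from its kernel onto $\ker T$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:model}(ii), the functions $w\in H^3_\beta$ that vanish on $\partial S$ are parametrised by $G=Lw$ and $v=\dph w(\cdot,\theta)\in H^{3/2}_\beta(\RR)$. By \eqref{eq:E},
\[
\dph^2w(\cdot,\theta)=a(\dt)v+\mathcal RG,
\]
where $\mathcal R:H^{-1}_\beta\to H^{1/2}_\beta(\RR)$ gives the value for $v=0$. The operator $\mathcal R$ is onto, since by the trace theorem $\dph^2w(\cdot,\theta)$ can be prescribed while $w=\dn w=0$ on $\partial S$. Now \eqref{eq:bc} holds if and only if $v\in\mathcal V$ and $Tv=-\mathcal RG$. So the kernels correspond, and the range of $A_{\beta,\beta}$ is the preimage under $\mathcal R$ of the range of $T$. Proposition \ref{prop:T} gives the index.
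\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tip}]
If the assertion holds for $(\gamma_1,\gamma_2)$ and for $(\gamma_2,\gamma_3)$, it holds for $(\gamma_1,\gamma_3)$ by the snake lemma. So we may assume $\gamma_2\le\gamma_1+1$.

Given $G\in H^{-1}_{\gamma_1,\alpha}$, use Lemma \ref{lem:model}(i) to find $w_0\in H^3_{\gamma_1}$ with $Lw_0=\zeta G$ and $w_0=\dn^2w_0=0$ on $\partial S$. By the trace theorem there is $\chi\in H^3_{\gamma_1+1}$ with $\chi=\dn\chi=0$ and $\dn^2\chi=-e^t\dn w_0$ on $\partial S$. Then $w=\zeta(w_0+\chi)$ lies in $\DD_{\gamma_1,\alpha}$, and $Lw-G\in H^{-1}_{\gamma_2,\alpha}$. So the map is onto.

Now let $w\in\DD_{\gamma_1,\alpha}$ with $Lw\in H^{-1}_{\gamma_2,\alpha}$. The data $L(\zeta w)$ and $\dn^2(\zeta w)=-\zeta e^t\dn w$ are admissible in Lemma \ref{lem:model}(i) for both exponents. Hence
\[
\zeta w-\sum_\lambda c_\lambda e^{\lambda t}E(\lambda,\ph)\in H^3_{\gamma_2},
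\]
where $\lambda$ runs through the zeros of $F$ in $(\gamma_1,\gamma_2)$. We have $w\in\DD_{\gamma_2,\alpha}$ if and only if all $c_\lambda$ vanish. Every choice of coefficients occurs. To see this, combine the functions $\zeta(e^{\lambda t}E(\lambda,\cdot)+e^{(\lambda+1)t}V)$, where $V=V'=0$ and $V''=-\dn E(\lambda,\cdot)$ at the end points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:op}, first part]
Choose $\beta\in(\alpha,\alpha+1)$ such that no zero of $FD$ has real part in $(\alpha,\beta]$. Let $w\in\DD_{\beta,\beta}$ with $Lw\in H^{-1}_{\beta,\alpha}$. Then $\dph w(\cdot,\theta)\in\mathcal V\subset H^{1/2}_\alpha(\RR)$. So $w\in H^2_\alpha$ by Lemma \ref{lem:model}(ii), and $w\in\DD_{\beta,\alpha}$ by Lemma \ref{lem:H3}.

Thus $A_{\beta,\alpha}$ and $A_{\beta,\beta}$ have the same kernel. The range of $A_{\beta,\alpha}$ is the intersection of the range of $A_{\beta,\beta}$ with the dense subspace $H^{-1}_{\beta,\alpha}$, so it has the same finite codimension. By Lemma \ref{lem:line},
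\[
\ind A_{\beta,\alpha}=\kappa(\beta)=N^D(\alpha)-N^F(\beta).
\]
By Proposition \ref{prop:tip} and the snake lemma, $A_{\gamma_1,\alpha}$ is Fredholm if and only if $A_{\gamma_2,\alpha}$ is, and then
\[
\ind A_{\gamma_1,\alpha}=\ind A_{\gamma_2,\alpha}+N^F(\gamma_2)-N^F(\gamma_1).
\]
Taking $\{\gamma_1,\gamma_2\}=\{\beta,\gamma\}$ proves the Fredholm property and the index formula.
\end{proof}

\subsection{Uniqueness}
The remaining assertion is reminiscent of Coburn's lemma on Toeplitz operators \cite{Cob}. Each free-slip exponent that is forbidden at the tip forces a zero of the polynomial $Q$ in \eqref{eq:ker}, unless a pole of $a$ at integer distance cancels it. Lemma \ref{lem:cells} rules out such cancellations.

\begin{proof}[Proof of Theorem \ref{thm:op}, second part]
Let $N^D(\alpha)=N^F(\gamma)$ and $w\in\ker A_{\gamma,\alpha}$. We have to show that $w=0$. For $\gamma=\alpha$ this follows from Lemma \ref{lem:line} and Proposition \ref{prop:T}.

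\emph{The case $\gamma>\alpha$.} Choose $\beta<\gamma$ as in the first part. Then $w\in\ker A_{\beta,\beta}$, and
\[
\kappa:=\kappa(\beta)=N^F(\gamma)-N^F(\beta)
\]
is the number of zeros of $F$ in $(\beta,\gamma)$. If $\kappa=0$, we are done. Otherwise, by Lemma \ref{lem:cells}(i), $\beta$ lies inside a cell. Let $\Re\lambda=b$ be its right boundary. Since $\kappa(b)=0$, the interval $(\beta,b)$ contains at least $\kappa$ zeros of $F$. Hence all zeros of $F$ in $(\beta,\gamma)$ lie in this cell.

The function $v=\dph w(\cdot,\theta)$ has the form \eqref{eq:ker}. It also lies in $H^{3/2}_\gamma(\RR)$, so $\hat v$ is holomorphic for $\beta-1<\Re\lambda<\gamma$. By analytic continuation,
\[
\hat v(\lambda-1)=-a(\lambda)\hat v(\lambda)\qquad\text{for }\beta<\Re\lambda<\gamma .
\]
Divide the zeros of $F$ in $(\beta,\gamma)$ into classes modulo $\ZZ$. Consider a class with $k$ elements, let $\lambda_0$ be the largest, and choose $j\ge1$ with $\lambda_0-j\in(\beta-1,\beta]$. Near $\lambda_0$,
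\[
\hat v(\lambda-j)=(-1)^ja(\lambda-j+1)\cdots a(\lambda)\,\hat v(\lambda).
\]
The points $\lambda_0-j+1,\dots,\lambda_0$ lie in $(\beta,\lambda_0]$, hence in the cell. By Lemma \ref{lem:cells}(ii) none of them is a pole of $a$, while $k$ of them are zeros. So $\hat v$ vanishes at $\lambda_0-j$ to order at least $k$, and so does $Q$ at $e^{2\pi i\lambda_0}$. Different classes give different points. Thus $Q$ has $\kappa$ zeros and degree less than $\kappa$. Hence $v=0$, and $w=0$ by Lemma \ref{lem:line}.

\emph{The case $\gamma<\alpha$.} The counting functions are odd, so $A_{-\gamma,-\alpha}$ has index zero. It is onto by the previous case. By \eqref{eq:green}, $\langle L\chi,w\rangle=\langle Lw,\chi\rangle$ for functions of bounded support that satisfy \eqref{eq:bc}. By truncation in $t$ this extends to $w\in\DD_{\gamma,\alpha}$ and $\chi\in\DD_{-\gamma,-\alpha}$. Thus $w$ annihilates all of $H^{-1}_{-\gamma,-\alpha}$, and $w=0$.
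\end{proof}

\section{Higher regularity and estimates for small angles}\label{sec:reg}
\begin{proof}[Proof of Proposition \ref{prop:reg}]
If $w\in\WW$, then $w\in H^2_\alpha\cap H^3_\gamma$ and $Lw\in H^{-1}_\alpha$. So $w\in\DD_{\gamma,\alpha}$ by Lemma \ref{lem:H3}. Conversely, let $w\in\DD_{\gamma,\alpha}$. All constants below depend only on $\alpha$ and $M$.

\emph{Step 1: The energy estimate.} Put $\chi=e^{-\alpha t}w$. Since $\chi$ vanishes on $\partial S$, expansion in a sine series gives
\[
\|\chi\|_{H^2}\le C\|\Delta_S\chi\|_{L^2},\qquad\|\chi\|_{H^1}\le C\theta\|\Delta_S\chi\|_{L^2}.
\]
The operator $e^{-\alpha t}Le^{\alpha t}-\Delta_S^2$ has order three. So \eqref{eq:green} with $\psi=\overline\chi$ yields
\[
\|\Delta_S\chi\|_{L^2}^2+\int_{\partial S}e^t|\dn\chi|^2\le C\big(\|\vg\|_{H^0_\alpha}+\|\chi\|_{H^2}\big)\|\chi\|_{H^1}\le C\theta\big(\|\vg\|_{H^0_\alpha}^2+\|\Delta_S\chi\|_{L^2}^2\big).
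\]
The last term is absorbed for small $\theta$, and is at most $C\|w\|^2_{H^2_\alpha}$ otherwise. This bounds $w$ in $H^2_\alpha$ and $\dn w$ in $H^0_{\alpha-1/2}(\RR)$.

\emph{Step 2: Induction.} Let $0\le m\le M$ and $\beta=\alpha+m+1$, and suppose that $\|w\|_{H^{m+2}_{\beta-1}}$ has been estimated. We know that $w\in H^3_\beta$. On $\Re\lambda=\beta$ we have $\|\hat{\CC\vg}\|_{-1,\rho}\le C\|\hat\vg\|$, and $\dn^2\hat w(\lambda)=-\dn\hat w(\lambda-1)$ at the end points. Lemma \ref{lem:ode} and \eqref{eq:trace} give
\[
\|\hat w(\lambda)\|_{3,\rho}\le C\big(\|\hat\vg(\lambda)\|+|\xi|\,\|\dph\hat w(\lambda-1)\|+\|\dph^2\hat w(\lambda-1)\|+\mathbf 1_{\rho<\rho_0}\|\hat w(\lambda)\|_{H^2}\big).
\]
The last term occurs only if $\theta>1/\rho_0$ and $|\xi|<\rho_0$, and we take $\theta_0\le1/\rho_0$. Multiply by $(1+|\xi|)^m$ and take the $L^2$-norm in $\xi$. For $j+\ell\le m+3$ and $\ell\le3$ this gives
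\[
\|\dt^j\dph^\ell w\|_{H^0_\beta}\le C\big(\|\vg\|_{H^m_\beta}+\|w\|_{H^{m+2}_{\beta-1}}+\mathbf 1_{\theta>\theta_0}\|w\|_{H^2_{\gamma,\alpha}}\big).
\]
The same bound for $\ell\ge4$ follows successively from
\[
\dph^4w=\CC\vg-2(\dt^2+1)\dph^2w-(\dt^2-1)^2w .
\]
So $\|w\|_{H^{m+3}_\beta}$ is estimated, which completes the induction.
\end{proof}

\section{Proof of Proposition \ref{prop:pol}}\label{sec:pol}
\begin{proof}[Proof of Proposition \ref{prop:pol}]
(i) For $t<0$ we have $LP-\CC P_{\vg}=\CC\vg_1-Lw_1$ and $(\dn^2+e^t\dn)P=-(\dn^2+e^t\dn)w_1$. Near $t=-\infty$ the right-hand sides lie in $H^{-1}_\gamma$ and $H^0_\gamma(\RR)$, respectively. A finite sum of terms $e^{\lambda t}t^\ell c_{\lambda,\ell}$ has this property only if all terms with $\lambda\le\gamma$ vanish. This is \eqref{eq:rec}.

(ii) Let $R(t,\cdot)$ be the polynomial in $\ph$ of degree at most five with
\[
R=\dn R=0,\qquad\dn^2R=-(\dn^2+e^t\dn)P\qquad\text{on }\partial S .
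\]
Then $\zeta(P+R)$ satisfies \eqref{eq:bc}. By \eqref{eq:rec}, $R$ contains only exponents greater than $\gamma$, so $\zeta R\in H^{M+3}_\beta$ for all $\beta\le\gamma$. Furthermore,
\[
L(\zeta(P+R))-\CC(\zeta P_{\vg})=G+L(\zeta R),\qquad G:=[L,\zeta]P-[\CC,\zeta]P_{\vg}.
\]
Here $G\in H^M(S)$ has bounded support. So we may take
\[
\vg_2=\Big(\int_0^\ph G+\big(\dph^3+2(\dt^2+1)\dph\big)(\zeta R),\ -(\dt+1)(\dt^2-1)(\zeta R)\Big)\in\GG .
\]

(iii) We may assume $n\ge0$. Write $P_j=e^{jt}W_j$. Then \eqref{eq:rec} is a sequence of free-slip problems for $L(j)$, each uniquely solvable by Lemma \ref{lem:E}. After rescaling $\ph$, their solution operators depend continuously on $\theta$. This gives the estimate on compact sets of angles.

For small $\theta$ we continue the recursion by one step, with $\vg^{(n+1)}=0$. Normalise $\|P_{\vg}\|_{\PP_{n,M}}=1$. Lemma \ref{lem:ode} with $\rho=1/\theta$ and \eqref{eq:trace} give
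\[
\|W_j\|_{3,\rho}\le C\big(\|\vg^{(j)}\|+\theta\|W_{j-1}\|_{3,\rho}\big),\qquad0\le j\le n+1 .
\]
Together with the differential equation, this bounds all $W_j$ in $H^{M+3}$, uniformly in $\theta$. It also gives
\[
|W_{n+1}'|_\partial\le C\theta^{3/2}\|W_{n+1}\|_{3,\rho}\le C\theta^{5/2}.
\]
Let $V$ be the polynomial of degree at most five with $V=V'=0$ and $V''=-\dn W_{n+1}$ at the end points. By scaling, $\|V^{(\ell)}\|\le C\theta^{5/2-\ell}|W_{n+1}'|_\partial\le C$ for $\ell\le5$, and higher derivatives vanish. We now use $R=e^{(n+1)t}W_{n+1}+e^{(n+2)t}V$ in (ii). The formula for $\vg_2$ then gives the uniform estimate.

(iv) Let $\mathcal S(z)$ be the solution operator of the problem $L(z)W=G$ with $W=0$ and $W''=b$ at the end points. It has only simple poles, by the proof of Lemma \ref{lem:model}. The function
\[
\operatorname*{Res}_{z=\lambda}\ e^{zt}\,\mathcal S(z)\sum_{k=0}^d\frac{k!\,(G_k,b_k)}{(z-\lambda)^{k+1}}
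\]
solves the free-slip problem with data $e^{\lambda t}\sum_{k\le d}t^k(G_k,b_k)$. It equals $e^{\lambda t}$ times a polynomial in $t$ of degree at most $d+1$, and of degree at most $d$ if $F_+F_-(\lambda)\ne0$. So \eqref{eq:rec} can be solved in increasing order of $\lambda\in\Lambda$, starting either at $\lambda=2$ or from $e^{\lambda t}E_\sigma(\lambda,\ph)$. If $\theta=\pi/2$ and $\gamma<3$, then $\Lambda\subset\{1,2\}$ and $F_+F_-(2)\ne0$, so no logarithms arise.
\end{proof}

\section{Proof of Corollary \ref{cor:convex}}\label{sec:convex}
\begin{proof}[Proof of Corollary \ref{cor:convex}]
We evaluate (a)--(c) by means of Lemma \ref{lem:cells}(iii). If $|\gamma|<\frac\pi\theta-1$, they reduce to $|\alpha|<\mu_*$, which is case (i). Let $|\gamma|>\frac\pi\theta-1$ and assume (a). Then (c) requires $\alpha\gamma>0$. Put $I_m:=(\frac{m\pi}\theta-1,\frac{m\pi}\theta+1)$ for $m\ge1$. If $|\gamma|\in I_m$, then $N^F_\sigma(\gamma)$ is an odd number for the parity $\sigma$ of the cell $m$.

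Let $\theta<\pi/2$. The intervals $I_m$ are disjoint, and $N^D_\pm$ take only even values. So (c) holds exactly if, for some $m\ge1$, $|\gamma|$ lies between $I_m$ and $I_{m+1}$ and $\mu_m<|\alpha|<\mu_{m+1}$. Adding (b) gives case (ii).

Let $\theta\ge\pi/2$. Now $|\gamma|\in I_m$ for some $m\ge1$. Condition (c) forces $|\alpha|$ to lie between two real zeros of $D_\sigma$ in the cell $m$. By \eqref{eq:y} and the concavity of the sine, this means
\begin{equation}\label{eq:between}
|\alpha|\theta=m\pi+y,\qquad0<y<\theta,\qquad\sin y>s(m\pi+y).
\end{equation}
In particular $\alpha$ determines $m$, so $|\gamma|$ lies in no other interval $I_k$. Since $|\alpha|$ lies in the right half of $I_m$ and $|\gamma|\in I_m$, we must have $\alpha<0$ and $M=0$.

If $m\ge2$, then $|\gamma|=|\alpha|-1$ lies to the right of $I_{m-1}$, that is, $y>2\theta-\pi$. This contradicts \eqref{eq:between}, because
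\[
\sin y\le2\sin\tfrac{\pi-y}2<2\sin(\pi-\theta)=2s\theta<s(m\pi+y).
\]
So $m=1$, and \eqref{eq:between} is case (iv). Conversely, in case (iv) the number $|\alpha|$ lies between two real zeros of $D_+$ in the first cell. Hence $\frac\pi\theta-1<|\gamma|<\frac\pi\theta<\frac{2\pi}\theta-1$. So (a) and (b) hold, $N^F_+(\gamma)=N^D_+(\alpha)=-1$, and $N^F_-(\gamma)=N^D_-(\alpha)=0$.
\end{proof}

\appendix
\section{Some results on the weighted spaces}\label{app}

\subsection{Identification of the spaces}
\begin{lem}\label{lem:spaces}
The maps $w\mapsto\nabla^\perp(rw)$ and $\vg\mapsto r^{-2}\vg$ are isomorphisms $\WW\to\mathscr H^{M+2}_\alpha$ and $\GG\to\mathscr Z^M_\alpha$. Moreover, $\HH jk=\bigcap_{\ell=j}^kH^\ell_{\alpha+\ell-1}$. All norm equivalences are uniform in $\theta$.
\end{lem}
\begin{proof}
The quantity $\llbracket\vu\rrbracket_{k,\alpha}$ is the $H^0_\beta$-norm of the derivatives of order $k$ in $(t,\ph)$, where $\beta=\alpha+k-1$. As $\beta\notin\ZZ$, both $|\lambda|$ and $|\lambda+1|$ are comparable to $1+|\xi|$ on $\Re\lambda=\beta$. So $\llbracket\vu\rrbracket_{k,\alpha}\asymp\|\vu\|_{H^k_\beta}$, and $\|\nabla^\perp(rw)\|_{H^k_\beta}\asymp\|w\|_{H^{k+1}_\beta}$. Also $|u_r|_\alpha$ is the norm of $\dn w$ in $H^0_{\alpha-1/2}(\RR)$.

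A smooth, compactly supported, divergence-free field tangent to $\partial\Omega'$ has the stream function $w=-\int_0^\ph u_r$. This function has bounded support and satisfies $(\dt+1)w=u_\ph$, so it vanishes on $\partial S$. Conversely, smooth functions of bounded support that vanish on $\partial S$ are dense in $\WW$. To see this, truncate and mollify in $t$, approximate by smooth functions in $\ph$, and subtract the linear interpolant of the boundary values. Density in the other spaces follows in the same way, without the last step.
\end{proof}

\subsection{Recovery of the pressure}
\begin{lem}\label{lem:pressure}
Let $\vf\in Z^M_\alpha$, and let $\vu$ correspond to a solution $\zeta P+w_1$ of \eqref{eq:strip}. If $\vu\in\widetilde X^{M+2}_\alpha$, there is a pressure of the form stated in Theorem \ref{thm:all}, whose parts are bounded by the norms of $\vu$ and $\vf$. If $\vu\in X^{M+2}_\alpha$, there is exactly one pressure in $Y^{M+1}_\alpha$, and
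\[
\|p\|_{Y^{M+1}_\alpha}\le C_{\alpha,M}\big(\|\vu\|_{X^{M+2}_\alpha}+\|\vf\|_{Z^M_\alpha}\big).
\]
\end{lem}
\begin{proof}
By \eqref{eq:rec}, the field $P_{\vf}+\Delta\nabla^\perp(rP)$ is curl-free. Its terms are $r^{\lambda-2}(\log r)^\ell$ times functions in $H^M(0,\theta)$. For $\lambda\ne1$, termwise integration of the radial component gives a potential with terms $r^{\lambda-1}(\log r)^\ell$. For $\lambda=1$, one more power of the logarithm and a function of $\ph$ may be needed. Call the resulting potential $q$. Its coefficients lie in $H^{M+1}$, since those of $\dph q$ lie in $H^M$.

If $P\in\PP_{n,M+3}$, then $P_0=0$. Also $P_1=e^tW$, where $W''+4W$ is affine and vanishes at both end points, so $rP_1$ is harmonic. In this case $q\in\PP_{n-1,M+1}$ and $q^{(0)}=0$, with a bound independent of $\theta$.

The field $\mathbf G:=\vf+\Delta\vu-\nabla(\zeta q)$ is curl-free and lies in $\HH0M$, with the corresponding bound. Let $p_2$ be a potential of $\mathbf G$ and let $\bar p(t)$ be its mean over $\ph$. Then $(\dt p_2,\dph p_2)=r\mathbf G\in H^m_{\alpha+m}$ for $0\le m\le M$. Poincar\'e's inequality bounds $p_2-\bar p$ in $H^0_{\alpha+m}$. Hardy's inequality bounds $\bar p-\bar p(+\infty)$ in this space if $\alpha+m<0$, and $\bar p-\bar p(-\infty)$ if $\alpha+m>0$.

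If all $\alpha+m$ have the same sign, we normalise the corresponding limit to zero and obtain $p_2\in\HH1{M+1}$. If $\alpha<0<\alpha+M$, we normalise $\bar p(+\infty)=0$ and put $c:=\bar p(-\infty)$. Then
\[
\theta^{1/2}|c|\le\theta^{1/2}\|\bar p'\|_{L^1}\le C\|\mathbf G\|_{\HH0M},\qquad p_2-c\zeta\in\HH1{M+1}.
\]
In all cases $p_2\in Y^{M+1}_\alpha$ with a bound independent of $\theta$, and $p=\zeta q+p_2$ is the required pressure. Uniqueness holds because $Y^{M+1}_\alpha$ contains no non-zero constant.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGKMRS} M. Bravin, M.V. Gnann, H. Kn\"upfer, N. Masmoudi, F.B. Roodenburg and J. Sauer. Well-posedness of the Stokes equations on a wedge with Navier-slip boundary conditions. arXiv:2407.15517, 2024.

\bibitem{Heat} M. Bravin, M.V. Gnann, H. Kn\"upfer, N. Masmoudi, F.B. Roodenburg and J. Sauer. Well-posedness and regularity of the heat equation with Robin boundary conditions in the two-dimensional wedge. \emph{Comm. Partial Differential Equations}, 50(9):1099--1134, 2025.

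\bibitem{Cob} L.A. Coburn. Weyl's theorem for nonnormal operators. \emph{Michigan Math. J.}, 13:285--288, 1966.

\bibitem{DM} W.R. Dean and P.E. Montagnon. On the steady motion of viscous liquid in a corner. \emph{Proc. Cambridge Philos. Soc.}, 45:389--394, 1949.

\bibitem{GKLMS} M.V. Gnann, H. Kn\"upfer, K.M. Lam, N. Masmoudi and J. Sauer. Stokes flow in a wedge with a moving contact point: well-posedness with a fixed contact angle and Navier slip. arXiv:2611.22008, 2026.

\bibitem{Hoc} L.M. Hocking. A moving fluid interface. Part 2. The removal of the force singularity by a slip flow. \emph{J. Fluid Mech.}, 79(2):209--229, 1977.

\bibitem{KSW} M. K\"ohne, J. Saal and L. Westermann. Optimal regularity for the Stokes equations on a 2D wedge domain subject to Navier boundary conditions. arXiv:2410.24063, 2024.

\bibitem{Kon} V.A. Kondrat'ev. Boundary value problems for elliptic equations in domains with conical or angular points. \emph{Trudy Moskov. Mat. Obshch.}, 16:209--292, 1967.

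\bibitem{KMR} V.A. Kozlov, V.G. Maz'ya and J. Rossmann. \emph{Elliptic Boundary Value Problems in Domains with Point Singularities}. American Mathematical Society, 1997.

\bibitem{Mof} H.K. Moffatt. Viscous and resistive eddies near a sharp corner. \emph{J. Fluid Mech.}, 18:1--18, 1964.

\bibitem{Nec} J. Ne\v cas. Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivit\'e des formes formellement positives. In \emph{\'Equations aux d\'eriv\'ees partielles}. Presses de l'Universit\'e de Montr\'eal, 1966.

\bibitem{SF1} V.A. Solonnikov and E.V. Frolova. A problem with the third boundary condition for the Laplace equation in a plane angle and its applications to parabolic problems. \emph{Algebra i Analiz}, 2(4):213--241, 1990.

\bibitem{SF2} V.A. Solonnikov and E.V. Frolova. Investigation of a boundary value problem in a plane infinite wedge for the Laplacean with the boundary condition of a special type. \emph{Zap. Nauchn. Sem. LOMI}, 182:149--167, 1990.
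\end{thebibliography}
\end{document}
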